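\documentclass[11pt, twoside, notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\widetilde{H}^s(\Omega)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Point measurements for a nonlinear fractional equation]{Point measurements for the fractional Laplace equation with nonlocal nonlinear perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fractional Laplacian $(-\Delta)^s$ perturbed by three nonlinear terms, two of which contain a nonlocal gradient of order $t$. We prove that the exterior problem is well-posed for small data when $t<3s/2$, and that this range is optimal. Throughout this range, measurements at one exterior point determine all three terms, except that exactly two points are needed when the drift term is quadratic. The semilinear term need not be analytic.
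\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the recovery of nonlocal nonlinearities in a fractional Laplace equation. Let $\Omega\subset\R^n$, $n\geq1$, be a smooth bounded domain, and put $\Omega_e:=\R^n\setminus\overline\Omega$ and $\delta(x):=\operatorname{dist}(x,\p\Omega)$. Given $s,t\in(0,1)$ and an integer $m\geq1$, the problem is
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^su+b(x)h(u)+u^mKu+a(x,u)=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e,
\end{cases}
\end{equation}
where $h(u):=h(u,u)$ and
\[
h(u,v)(x):=\int_{\R^n}\nabla^tu(x,y)\cdot\nabla^tv(x,y)\,dy,\qquad
Ku(x):=\int_\Omega d(x,y)\cdot\nabla^tu(x,y)\,dy.
\]
With $c_{n,s}=4^s\pi^{-n/2}\Gamma(\frac n2+s)/|\Gamma(-s)|$, the fractional Laplacian and the fractional gradient are
\begin{align*}
(-\Delta)^su(x)&:=c_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\\
\nabla^tu(x,y)&:=\Big(\frac{c_{n,t}}2\Big)^{1/2}\frac{y-x}{|x-y|^{n/2+t+1}}\,(u(x)-u(y)).
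\end{align*}
The unknown coefficients are real. We require that
\begin{equation}\label{cond:bd}
b\in L^\infty(\Omega),\qquad d:\Omega\times\Omega\to\R^n\text{ is bounded and continuous},
\end{equation}
and that $a(x,z)$ is measurable in $x$ and $C^\infty$ in $z$, with
\begin{equation}\label{cond:a}
\begin{cases}
\p_z^ja\text{ is bounded on }\Omega\times[-1,1]\text{ for each }j\geq0,\\
a(x,0)=0,\qquad V(x):=\p_za(x,0)\geq0.
\end{cases}
\end{equation}

For an open set $W\subset\Omega_e$, write
\[
\D_\eps(W):=\{f\in C_c^\infty(W):\ \|f\|_{C^2(\R^n)}<\eps\}.
\]
If $t<3s/2$ and $\eps$ is small, each $f\in\D_\eps(\Omega_e)$ gives a unique small solution $u_f$ of \eqref{eq:main}; see Theorem~\ref{thm:wp}. The \emph{Dirichlet-to-Neumann} (DN) map is $\Lambda(f):=(-\Delta)^su_f|_{\Omega_e}$. Its values are smooth functions, so they can be evaluated at a point.

The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU}, who recovered a linear potential from data on two exterior open sets. Later work treats a single input \cite{GRSU}, nonlocal linear perturbations \cite{BGU,Covi}, semilinear terms \cite{LaiLin,LinLiu}, and nonlinear local differential perturbations \cite{CLY}. Equation \eqref{eq:main} was introduced by Lai and Ohm \cite{LO}. They recovered $b$, $d\cdot(x-y)$ and $a$ from observations on an open set, under the following assumptions: $t<s$, $m\geq2$, $b$ is continuous, $d$ has compact support, $a$ is holomorphic in $z$ and vanishes to order $m+1$ at $z=0$, and $(d_1-d_2)(x,\cdot)|x-\cdot|^{-n/2-t}\in L^2(\Omega)$ for every $x$.

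\subsection{Main results}
Our first theorem replaces these assumptions by \eqref{cond:bd}--\eqref{cond:a}, extends the range of $t$, and shrinks the observation set to one or two points.

\begin{thm}\label{thm:main}
Let $n\geq1$, $0<s<1$, $0<t<\min\{1,3s/2\}$, and let $W\subset\Omega_e$ be open and nonempty. Let $\Sigma\subset\Omega_e$ consist of any one point if $m\geq2$, and of any two distinct points if $m=1$. For $j=1,2$, let $b_j,d_j,a_j$ satisfy \eqref{cond:bd}--\eqref{cond:a}, with solutions $u_{j,f}$ and DN maps $\Lambda_j$. Then, for every sufficiently small $\eps>0$,
\begin{equation}\label{eq:data}
\Lambda_1(f)|_\Sigma=\Lambda_2(f)|_\Sigma\qquad\text{for all }f\in\D_\eps(W)
\end{equation}
holds if and only if
\begin{align*}
b_1&=b_2&&\text{a.e. in }\Omega,\\
d_1(x,y)\cdot(x-y)&=d_2(x,y)\cdot(x-y)&&\text{in }\Omega\times\Omega,\\
a_1(x,u_{1,f}(x))&=a_2(x,u_{1,f}(x))&&\text{a.e. in $\Omega$, for all }f\in\D_\eps(W).
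\end{align*}
In that case there is $c>0$ such that $a_1(x,z)=a_2(x,z)$ for a.e. $x\in\Omega$ and all $|z|\leq c\,\delta(x)^s$. If $a_1,a_2$ are real analytic in $z$, this holds for all $z\in\R$.
\end{thm}

The second theorem shows that the range of $t$ and the number of points are optimal, and that infinitely many inputs are needed. We write $\Lambda_0$ for the DN map with $a=b=d=0$.

\begin{thm}\label{thm:sharp}
Let $n\geq1$ and $s,t\in(0,1)$.
\begin{enumerate}
\item[(a)] Let $t\geq3s/2$, $b=-1$ and $a=d=0$. Then for every nonzero $0\leq f\in C_c^\infty(\Omega_e)$, however small, \eqref{eq:main} has no distributional solution $u\in H^s(\R^n)$ with $h(u)\in L^1_{\rm loc}(\Omega)$.
\item[(b)] Let $t<3s/2$, $m=1$, $a=b=0$ and $x_0\in\Omega_e$. There is $d$ as in \eqref{cond:bd}, with $d\cdot(x-y)\not\equiv0$, such that $\Lambda(f)(x_0)=\Lambda_0(f)(x_0)$ for all small $f\in C_c^\infty(\Omega_e)$.
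\item[(c)] Let $t<3s/2$, $m\geq1$, $a=b=0$, and let $\mathcal F\subset C_c^\infty(\Omega_e)$ be a finite dimensional subspace. There is $d$ as in \eqref{cond:bd}, with $d\cdot(x-y)\not\equiv0$, such that $\Lambda(f)=\Lambda_0(f)$ in $\Omega_e$ for all small $f\in\mathcal F$.
\end{enumerate}
\end{thm}

\begin{rmk}
The equation depends on $d$ only through $d\cdot(x-y)$, as noted in \cite{LO}, so nothing more can be recovered. Continuity of $d$ is used only when $m=1$. For $m\geq2$ the proof applies to bounded measurable $d$, with equality almost everywhere. We do not claim that the condition $V\geq0$ is necessary.
\end{rmk}

Point measurements were used by Salo and Tzou \cite{ST} for local equations with power nonlinearities, and recently by Harrach and Lin \cite{HL} for the linear equation $(-\Delta)^su+Vu=0$. Our recovery of $V$ is the argument of \cite{HL}. Our recovery of $d$ combines higher order linearization \cite{FO,LLLS} with a positive adjoint solution, as in \cite{ST}. For local equations with full boundary data, non-analytic nonlinearities were studied in \cite{JNS} by linearizing at general solutions.

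For the direct problem, Abdellaoui, Fern\'andez, Leonori and Younes \cite{AFLY} solved $(-\Delta)^su+bh(u)=F$, with zero exterior data and small $F$, when $n\geq2$ and $t<\min\{1,s(1+\frac1{2n})\}$. We reach the dimension-free threshold $3s/2$ by using weighted H\"older norms of the kind found in \cite{RS}.

Observations on an open set give $u_{1,f}=u_{2,f}$ at once by unique continuation. With point observations this identity is obtained only at the end of the proof. We first linearize at nonzero data. The dependence of $h(u)$ on the exterior values of $u$ then determines $b$, and it also shows that the two solutions agree on the support of $b$. Away from that support, we use concentrating perturbations to derive a differential inequality for $a_1-a_2$.

Section~\ref{sec:prelim} treats the direct problem and collects the known results that we need. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}.

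\section{Preliminaries}\label{sec:prelim}
In this section and the next we assume $0<t<\min\{1,3s/2\}$. In particular, $t<2s$ and $t-s<1/2$.

\subsection{Function spaces}
Functions on $\Omega$ are extended by zero. The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Since $\p\Omega$ is smooth, it consists of all $H^s$ functions that vanish in $\Omega_e$. The form
\[
\E(u,v):=\frac{c_{n,s}}2\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy
\]
is coercive on $\Hs$. Indeed, keeping only $x\in\Omega$ and $y\in\Omega_e$ gives
\begin{equation}\label{eq:hardy}
\|\delta^{-s}\varphi\|_{L^2(\Omega)}^2\leq C\E(\varphi,\varphi),\qquad\varphi\in\Hs.
\end{equation}

Fix $\beta$ with $\max\{s,t\}<\beta<\min\{1,3s/2\}$. Then $\gamma:=2(\beta-s)\in(0,s)$, and we fix $p\in[2,\infty)$ with $\gamma+n/p<s$. Let $X$ be the Banach space of continuous functions on $\R^n$ that vanish outside $\Omega$ and have finite norm
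\[
\|v\|_X:=\sup_{x\in\Omega,\ y\in\R^n\setminus\{x\}}\delta(x)^{\beta-s}\frac{|v(x)-v(y)|}{|x-y|^\beta}.
\]
Let $Y$ be the weighted Lebesgue space with norm $\|F\|_Y:=\|\delta^\gamma F\|_{L^p(\Omega)}$. Then $Y\subset(\Hs)^*$ by \eqref{eq:hardy}, and $Y^*=\delta^\gamma L^{p'}(\Omega)\subset L^1(\Omega)$.

Taking for $y$ a nearest boundary point gives the first of the bounds
\begin{equation}\label{eq:X}
|v|\leq\|v\|_X\,\delta^s,\qquad\|v\|_{C^s(\R^n)}\leq C\|v\|_X.
\end{equation}
The second follows from the definition when $|x-y|\leq\delta(x)$, and from the first otherwise.

\subsection{Well-posedness}
We write $Ku(x)=\int_\Omega k(x,y)(u(x)-u(y))\,dy$, where
\begin{equation}\label{eq:k}
k(x,y):=\Big(\frac{c_{n,t}}2\Big)^{1/2}\frac{d(x,y)\cdot(y-x)}{|x-y|^{n/2+t+1}},\qquad|k(x,y)|\leq C|x-y|^{-n/2-t}.
\end{equation}

\begin{lemma}\label{lem:est}
For $v,\tilde v\in X$ and $\varphi\in\Hs$, we have
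\begin{gather*}
\|h(v,\tilde v)\|_Y\leq C\|v\|_X\|\tilde v\|_X,\qquad\|Kv\|_{L^\infty}\leq C\|v\|_X,\\
\|K\varphi\|_{L^2}\leq C\|\varphi\|_{H^s},\qquad\|K\varphi\|_{L^1}\leq C\|\varphi\|_{H^s}\,|\{\varphi\neq0\}|^{1/2}.
\end{gather*}
\end{lemma}
\begin{proof}
Since $|v(x)-v(y)|\leq C\|v\|_X\min\{\delta(x)^{s-\beta}|x-y|^\beta,1\}$ and $\beta>t$, we have $|h(v,\tilde v)|\leq C\delta^{-\gamma}\|v\|_X\|\tilde v\|_X$. The second bound follows from \eqref{eq:X}, \eqref{eq:k} and $t-s<n/2$. For the last two, apply the Cauchy--Schwarz inequality to
\[
|k(x,y)||\varphi(x)-\varphi(y)|\leq C\,\frac{|\varphi(x)-\varphi(y)|}{|x-y|^{n/2+s}}\,|x-y|^{s-t}.
\]
Here $\sup_{x\in\Omega}\int_\Omega|x-y|^{2s-2t}dy<\infty$, and the left side vanishes unless $x$ or $y$ lies in $\{\varphi\neq0\}$.
\end{proof}

Let $G$ denote both the Green operator and the Green function of $(-\Delta)^s$ in $\Omega$. Put $\Theta:=\delta(x)^s\delta(y)^s|x-y|^{-2s}$. By \cite[Corollary~1.2]{CKS}, $G(x,y)$ is comparable to
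\begin{equation}\label{eq:CKS}
\begin{cases}
|x-y|^{2s-n}\min\{\Theta,1\}&\text{if }n>2s,\\
\log(1+\Theta)&\text{if }n=1=2s,\\
|x-y|^{2s-1}\min\{\Theta,\Theta^{1-1/(2s)}\}&\text{if }n=1<2s.
\end{cases}
\end{equation}
In each case this implies
\begin{equation}\label{eq:green}
\frac{c\,\delta(x)^s\delta(y)^s}{(|x-y|+\delta(x))^n}\leq G(x,y)\leq\frac{C\,\delta(x)^s\delta(y)^\gamma}{|x-y|^{n-s+\gamma}}.
\end{equation}
To see this, consider separately $\delta(y)\leq2|x-y|$, where $\Theta\leq C$, and $\delta(y)>2|x-y|$, where $\delta(x)$ and $\delta(y)$ are comparable. In particular, $G1\geq c\,\delta^s$.

We also use the interior estimate \cite[Corollary~2.5]{RS}, valid since $\beta<2s$:
\begin{equation}\label{eq:RS}
\|w\|_{C^\beta(B_{1/2})}\leq C\Big(\|(-\Delta)^sw\|_{L^\infty(B_2)}+\|w\|_{L^\infty(B_2)}+\int_{\R^n}\frac{|w(\xi)|\,d\xi}{(1+|\xi|)^{n+2s}}\Big).
\end{equation}
It is stated there for smooth $w$ and extends by mollification.

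Let $G_V:(\Hs)^*\to\Hs$ be the solution operator of $(-\Delta)^s+V$.

\begin{lemma}\label{lem:G}
The operators $G$ and $G_V$ are bounded from $Y$ to $X$, and $G_VY=GY$.
\end{lemma}
\begin{proof}
Let $\|F\|_Y=1$ and $v=GF$. Since $s-\gamma>n/p$, H\"older's inequality and \eqref{eq:green} give $|v|\leq C\delta^s$. This controls the quotient in $\|v\|_X$ when $|x-y|\geq\delta(x)/8$.

Fix $x\in\Omega$, and set $r=\delta(x)/4$ and $\tilde v(\xi)=r^{-s}v(x+r\xi)$. Then $|\tilde v|\leq C(1+|\xi|)^s$, and $(-\Delta)^s\tilde v=\tilde F$ in $B_3$ with $\|\tilde F\|_{L^p(B_3)}\leq Cr^{s-\gamma-n/p}\leq C$. The function $v^\sharp=(1+(-\Delta)^s)^{-1}(1_{B_3}\tilde F)$ is bounded in the Bessel potential space $H^{2s,p}(\R^n)$. Hence it is bounded in $C^\beta(\R^n)$, because $\beta<2s-n/p$. Since $(-\Delta)^s(\tilde v-v^\sharp)=v^\sharp$ in $B_3$, \eqref{eq:RS} bounds $\tilde v$ in $C^\beta(B_{1/2})$. Scaling back gives $\|v\|_X\leq C$.

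As $V\geq0$, the weak comparison principle gives $|G_VF|\leq G|F|$. The remaining claims follow from $G_VF=G(F-VG_VF)$ and $GF=G_V(F+VGF)$.
\end{proof}

Write $u=v+f$, with $v\in X$ and $f\in C_c^\infty(\Omega_e)$. In $\Omega$ we have $2h(v,f)=v(-\Delta)^tf$ and $h(f)=-\frac12(-\Delta)^t(f^2)$. Define
\begin{align*}
Q(v)&:=v^mKv+a(x,v)-Vv,\\
N(f,v)&:=b\,\big(h(v)+v(-\Delta)^tf-\tfrac12(-\Delta)^t(f^2)\big)+Q(v).
\end{align*}
Then $u$ is a weak $H^s$ solution of \eqref{eq:main} if and only if
\begin{equation}\label{eq:fix}
v+G_V\big(N(f,v)+(-\Delta)^sf\big)=0.
\end{equation}

\begin{thm}[Well-posedness]\label{thm:wp}
Assume \eqref{cond:bd}--\eqref{cond:a}. There are $\eps,\eps'>0$ such that, for $f\in\D_\eps(\Omega_e)$, problem \eqref{eq:main} has exactly one solution $u_f=v_f+f\in H^s(\R^n)$ with $\|v_f\|_X<\eps'$. The map $f\mapsto v_f\in X$ is smooth with respect to the $C^2$ norm, and
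\[
\|v_f\|_X+\|v_f\|_{H^s}\leq C\|f\|_{C^2}.
\]
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:est} and~\ref{lem:G}, the left side of \eqref{eq:fix} is a smooth map from a neighborhood of the origin in $C_b^2(\R^n)\times X$ to $X$. At the origin it vanishes, and its derivative in $v$ is the identity. The implicit function theorem applies. The $H^s$ bound follows from \eqref{eq:fix} and $Y\subset(\Hs)^*$.
\end{proof}

By \eqref{eq:X}, $u_f$ is small in $C^s(\R^n)$. In the setting of \cite{LO} it is therefore the solution constructed there. Below we decrease $\eps$ finitely many times without comment.

\subsection{The DN map}
For $\mu\in L^1(\Omega)$ and $r\in(0,1)$, the function
\[
(-\Delta)^r\mu(y)=-c_{n,r}\int_\Omega\frac{\mu(x)}{|x-y|^{n+2r}}\,dx,\qquad y\in\Omega_e,
\]
is real analytic. Thus, for any $x_0\in\Omega_e$,
\begin{equation}\label{eq:DN}
\Lambda(f)(x_0)=(-\Delta)^sf(x_0)-\int_\Omega\rho_{x_0}v_f\,dx,\qquad\rho_{x_0}(x):=\frac{c_{n,s}}{|x-x_0|^{n+2s}}.
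\end{equation}
The weight $\rho_{x_0}$ is positive and bounded on $\Omega$.

\subsection{Known results}
We rely on the unique continuation property (UCP) of \cite[Theorem~1.2]{GSU}. It applies in particular to all compactly supported distributions.

\begin{prop}[UCP]
Let $0<r<1$, and let $w\in H^\alpha(\R^n)$ for some $\alpha\in\R$. If both $w$ and $(-\Delta)^rw$ vanish on a nonempty open set, then $w=0$.
\end{prop}

We need two classical facts as well.
\begin{itemize}
\item \emph{Carlson's theorem.} Suppose $\Phi$ is holomorphic on $\operatorname{Re}\zeta\geq0$ and $|\Phi(\zeta)|\leq C(1+|\zeta|)^Ce^{C\operatorname{Re}\zeta}$. If $\Phi$ vanishes at $0,1,2,\dots$, then $\Phi=0$.
\item \emph{The Holmgren--John theorem.} A solution of $\p_\tau^2\Psi=\Delta\Psi$ that vanishes on $(0,\infty)\times B_r$ vanishes on $\{\tau>0,\ |x|<r+\tau\}$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
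We begin with the linearization at an arbitrary $f\in\D_\eps(W)$. Write $v=v_f$, $u=u_f$ and $P_f:=\p_vN(f,v)$, so that
\[
P_f\phi=2b\,h(u,\phi)+v^mK\phi+\big(mv^{m-1}Kv+\p_za(x,v)-V\big)\phi.
\]
Since $\|P_f\|_{X\to Y}\leq C\|f\|_{C^2}$, the operator $(-\Delta)^s+V+P_f$ has the bounded solution operator
\[
S_f:=(I+G_VP_f)^{-1}G_V:Y\to X.
\]
It tends to $G_V$ in norm as $f\to0$. As in Lemma~\ref{lem:G}, its range is $GY$.

The \emph{adjoint state} of a functional $L\in X^*$ is the function $w\in Y^*$ defined by $\int_\Omega wF=L(S_fF)$ for $F\in Y$. Let $\dot v_f[g]$ be the derivative of $f\mapsto v_f$ in the direction $g\in C_c^\infty(W)$. Differentiating \eqref{eq:fix} gives
\[
\dot v_f[g]=-S_f\big((-\Delta)^sg+bv(-\Delta)^tg-b(-\Delta)^t(fg)\big).
\]
Hence, by Fubini's theorem,
\begin{equation}\label{eq:recip}
L(\dot v_f[g])=-\int_Wg\,\big\{(-\Delta)^sw+(-\Delta)^t(bvw)-f(-\Delta)^t(bw)\big\}\,dy.
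\end{equation}

\begin{prop}\label{prop:pos}
Let $\rho$ be bounded and positive on $\Omega$, and let $w$ be the adjoint state of $L(\phi)=\int_\Omega\rho\phi$. Then $w>0$ a.e. in $\Omega$. If $t<s$, then also $w\in L^2(\Omega)$.
\end{prop}
\begin{proof}
We claim that $\phi=S_fF\geq0$ whenever $F\geq0$. We have $|P_f\phi|\leq M$, where
\begin{align*}
M(x):={}&C\int_{\R^n}\frac{|u(x+\xi)-u(x)|\,|\phi(x+\xi)-\phi(x)|}{|\xi|^{n+2t}}\,d\xi\\
&+C\eps\int_{|\xi|\leq\diam\Omega}\frac{|\phi(x+\xi)-\phi(x)|}{|\xi|^{n/2+t}}\,d\xi+C\eps|\phi(x)|.
\end{align*}
This function is finite and continuous in $\Omega$, since $u$ and $\phi$ are bounded, continuous, and locally $C^\beta$ in $\Omega$.

Suppose that $\min\phi<0$. Let $x_\eta$ be a global minimum point of the mollification $\phi_\eta$. Along a sequence $\eta\to0$, the points $x_\eta$ converge to a global minimum point $\bar x\in\Omega$ of $\phi$. Near $\bar x$ we have $(-\Delta)^s\phi=F-V\phi-P_f\phi\geq-M$. Mollify this inequality, evaluate it at $x_\eta$, and use Fatou's lemma. The result is
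\[
0<I:=c_{n,s}\int_{\R^n}\frac{\phi(\bar x+\xi)-\phi(\bar x)}{|\xi|^{n+2s}}\,d\xi\leq M(\bar x)<\infty.
\]
On the other hand, $M(\bar x)\leq C\eps I$. For $|\xi|\leq\diam\Omega$, this follows from $|u(\bar x+\xi)-u(\bar x)|\leq C\eps|\xi|^s$, $2t-s<2s$ and $t<2s$. For $|\xi|>\diam\Omega$ we have $\phi(\bar x+\xi)=0$. Thus the remaining terms of $M(\bar x)$ are at most $C\eps|\phi(\bar x)|$, while $I\geq c|\phi(\bar x)|$. The constants do not depend on $\phi$, so for small $\eps$ we reach a contradiction. This proves the claim.

If $A\subset\Omega$ has positive measure, then $S_f1_A$ is nonnegative and not zero. Hence $\int_Aw=\int_\Omega\rho S_f1_A>0$, and so $w>0$ a.e.

If $t<s$, then $h(u)\leq C\|u\|_{C^s}^2\leq C\eps^2$. From $|h(u,\phi)|\leq h(u)^{1/2}h(\phi)^{1/2}$ and Lemma~\ref{lem:est} we get $\|P_f\phi\|_{L^2}\leq C\eps\|\phi\|_{H^s}$. Testing the equation of $\phi=S_fF$ with $\phi$ gives $\|S_fF\|_{H^s}\leq C\|F\|_{L^2}$ for bounded $F$. Therefore $w\in L^2(\Omega)$.
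\end{proof}

The next observation isolates the last term in \eqref{eq:recip}.

\begin{lemma}\label{lem:split}
Let $\mu_1,\mu_2,\mu_3\in L^1(\Omega)$ and $0\not\equiv f\in C_c^\infty(W)$. If
$(-\Delta)^s\mu_1+(-\Delta)^t\mu_2=f(-\Delta)^t\mu_3$ in $W$, then $\mu_3=0$.
\end{lemma}
\begin{proof}
Let $W'$ be a component of $W$ on which $f\not\equiv0$. The left side is analytic and vanishes on the nonempty open set $W'\setminus\supp f$, hence on $W'$. So $(-\Delta)^t\mu_3=0$ on $W'\cap\{f\neq0\}$, and the UCP applies.
\end{proof}

Let $X_0$ be the closure of $GY$ in $X$. It contains $C_c^\infty(\Omega)$ and $G1$.

\begin{prop}[Runge approximation]\label{prop:runge}
For every $f\in\D_\eps(W)$, the space $\{\dot v_f[g]:g\in C_c^\infty(W)\}$ is dense in $X_0$.
\end{prop}
\begin{proof}
We use the duality argument of \cite{GSU}. If $L\in X^*$ annihilates this space, the expression in braces in \eqref{eq:recip} vanishes in $W$. If $f=0$, then $v=0$. If $f\neq0$, then $bw=0$ by Lemma~\ref{lem:split}. In both cases $(-\Delta)^sw=0$ in $W$, so $w=0$. Thus $L$ vanishes on $S_fY=GY$, and we conclude by the Hahn--Banach theorem.
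\end{proof}

We must also separate the first two terms in \eqref{eq:recip}. Case~2 below is an instance of the entanglement principle of \cite{FKU,FL}, and we follow the method of those papers; see also \cite{LinLiu2}. The exponents in Cases~3 and~4 are excluded in \cite{FL}. We treat them using the extra hypothesis $\mu\nu=0$.

\begin{lemma}\label{lem:sep}
Let $\mu,\nu\in L^1(\Omega)$ satisfy $\mu\nu=0$ a.e. If $t<s$, assume also that $\mu,\nu\in L^2(\Omega)$. If
\begin{equation}\label{eq:ent}
(-\Delta)^s\mu+(-\Delta)^t\nu=0
\end{equation}
in a ball $U\Subset\Omega_e$, then $\mu=\nu=0$.
\end{lemma}
\begin{proof}
Since $-1<t-s<1/2$, the following cases are exhaustive.

\smallskip
\noindent\textbf{Case 1: $t=s$.} The UCP gives $\mu=-\nu$, so $\mu^2=0$.

\smallskip
\noindent\textbf{Case 2: $t\neq s$ and $n/2+t-s\notin\mathbb Z$.} For $y\in U$, put
\[
M_\mu(\zeta):=\int_\Omega\mu(x)|x-y|^{-n-2\zeta}dx,\qquad\Pi(\zeta):=\Gamma(\tfrac n2+\zeta)\Gamma(1+\zeta).
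\]
The function $M_\mu$ is entire, and $|M_\mu(\zeta)|\leq Ce^{C|\operatorname{Re}\zeta|}$. The same holds for $M_\nu$. Moreover,
\[
\Delta_y^j|x-y|^{-n-2\zeta}=4^j\frac{\Pi(\zeta+j)}{\Pi(\zeta)}|x-y|^{-n-2\zeta-2j}.
\]
Applying $\Delta^j$ to \eqref{eq:ent}, we find a constant $c>0$ such that
\[
\frac{\Pi(s+\zeta)}{\Pi(t+\zeta)}M_\mu(s+\zeta)+c\,M_\nu(t+\zeta)=0
\]
for $\zeta=0,1,2,\dots$. By Stirling's formula and Carlson's theorem, this is an identity of meromorphic functions. At $\zeta=-s-j$, $j\geq1$, the function $\Pi(s+\zeta)$ has a pole and $\Pi(t+\zeta)$ does not. So $M_\mu(-j)=0$ for all $j\geq1$, and Carlson's theorem gives $M_\mu=0$. In particular $(-\Delta)^s\mu=0$ in $U$. The UCP gives $\mu=0$, and then $\nu=0$.

\smallskip
\noindent\textbf{Case 3: $n=1$ and $t=s-1/2$.} Here $U$ lies on one side of the interval $\Omega$, so $|x-y|^{-1-2s}$ is a constant multiple of $\p_x|x-y|^{-1-2t}$ near $\overline\Omega\times U$. Thus \eqref{eq:ent} reads $(-\Delta)^t(\nu-c\mu')=0$ in $U$, with $c\neq0$. By the UCP, $\nu=c\mu'$. Hence $\mu\in H^1(\R)$ and $(\mu^2)'=2\mu\nu/c=0$, so $\mu=\nu=0$.

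\smallskip
\noindent\textbf{Case 4: $n\geq3$ is odd and $t=s-1/2$.} We may assume $U=B_{2r}$. First let $\mu,\nu\in C_c^\infty(\R^n\setminus\overline{B_r})$ be any functions satisfying \eqref{eq:ent} in $B_r$, without the condition $\mu\nu=0$. For $0<\alpha<1$ and $\lambda\geq0$,
\[
\lambda^{2\alpha}=\kappa_\alpha\int_0^\infty(1-\cos\tau\lambda)\,\tau^{-1-2\alpha}d\tau,\qquad\kappa_\alpha>0.
\]
Put $c=(1+2t)\kappa_t/\kappa_s$, and let
\[
\Psi(\tau):=\cos(\tau|D|)\mu+c\,|D|^{-1}\sin(\tau|D|)\nu
\]
be the wave with initial data $(\mu,c\nu)$. By the strong Huygens principle, the restrictions of both summands to $(0,\infty)\times B_r$ vanish for small and for large $\tau$. Insert the formula for $\lambda^{2\alpha}$ in \eqref{eq:ent}, and integrate by parts once in the term with $\nu$. Since $2+2t=1+2s$, we obtain
\[
\int_0^\infty\Psi(\tau,y)\,\tau^{-1-2s}d\tau=0,\qquad y\in B_r.
\]
Applying $\Delta_y^j$ and using the wave equation gives the same identity with $\tau^{-1-2s-2j}$. By the Weierstrass theorem, $\Psi=0$ on $(0,\infty)\times B_r$. Hence $\Psi=0$ for $\tau>0$ and $|x|<r+\tau$.

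We now use the classical dilation identities of Morawetz. Let $e=\frac12(\Psi_\tau^2+|\nabla\Psi|^2)$, let $E=\int e\,dx$ be the conserved energy, and set
\[
I(\tau):=\int\Psi_\tau\big(x\cdot\nabla\Psi+\tfrac{n-1}2\Psi\big)dx,\qquad J(\tau):=\int\big(|x|^2e-\tfrac{n-1}2\Psi^2\big)dx.
\]
Integration by parts gives $I'=-E$ and $J'=-2I$, so $J(\tau)=J(0)-2I(0)\tau+E\tau^2$. Since $n\geq3$, we have $|D|^{-1}\nu\in L^2$, and so $\|\Psi(\tau)\|_{L^2}$ is bounded. The support property then gives $J(\tau)\geq(r+\tau)^2E-C$. Letting $\tau\to\infty$ yields $rE\leq-I(0)$, that is,
\begin{equation}\label{eq:mor}
\frac r2\big(\|\nabla\mu\|_{L^2}^2+c^2\|\nu\|_{L^2}^2\big)\leq-c\int\nu\,\big(x\cdot\nabla\mu+\tfrac{n-1}2\mu\big)\,dx.
\end{equation}

Apply \eqref{eq:mor} to mollifications of the given $\mu,\nu\in L^2(\Omega)$. It bounds the gradients of the mollifications of $\mu$ in $L^2$. So $\mu\in H^1(\R^n)$, and \eqref{eq:mor} holds for $\mu,\nu$ themselves. Both $\mu$ and $\nabla\mu$ vanish a.e. on $\{\mu=0\}$, and $\nu=0$ a.e. elsewhere. The right side of \eqref{eq:mor} is therefore zero, and $\mu=\nu=0$.
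\end{proof}

We can now prove the main theorem. We recover $V$ and $b$ first, then $d$ and the Taylor coefficients of $a$, and finally $a$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the three identities hold, then $u_{1,f}$ solves the second equation. So $u_{1,f}=u_{2,f}$ by Theorem~\ref{thm:wp}, and \eqref{eq:data} follows.

Conversely, assume \eqref{eq:data}. Fix $x_0\in\Sigma$, and write $\rho=\rho_{x_0}$, $A=a_1-a_2$ and $e_f=v_{1,f}-v_{2,f}$. By \eqref{eq:DN},
\begin{equation}\label{eq:orth}
\int_\Omega\rho\,e_f\,dx=0,\qquad f\in\D_\eps(W).
\end{equation}
Let $w_{j,f}$ be the adjoint state of $\phi\mapsto\int\rho\phi$ for the $j$th equation. We often omit the index $f$. Differentiating \eqref{eq:orth} and using \eqref{eq:recip}, we get
\begin{equation}\label{eq:key}
(-\Delta)^s(w_1-w_2)+(-\Delta)^t(b_1v_1w_1-b_2v_2w_2)=f(-\Delta)^t(b_1w_1-b_2w_2)\quad\text{in }W.
\end{equation}

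\smallskip
\noindent\textbf{Step 1. The coefficients $V$ and $b$.}
For $f=0$, \eqref{eq:key} and the UCP give $w_{1,0}=w_{2,0}=:w_0$. By symmetry of $G_{V_j}$, we have $w_0=G_{V_j}\rho$ for both $j$. Thus $(V_1-V_2)w_0=0$, and $V_1=V_2=:V$ by Proposition~\ref{prop:pos}.

For $f\neq0$, Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:bw}
b_1w_{1,f}=b_2w_{2,f}.
\end{equation}
Letting $f\to0$, we obtain $(b_1-b_2)w_0=0$. Hence $b_1=b_2=:b$.

\smallskip
\noindent\textbf{Step 2. The coefficient $d$ and the Taylor series of $a$.}
The difference $D(v):=N_1(f,v)-N_2(f,v)=v^m(K_1-K_2)v+A(x,v)$ is now independent of $f$. Its Taylor term of degree $i$ at $v=0$ is
\[
D_i(v)=\frac{\p_z^iA(x,0)}{i!}\,v^i+1_{\{i=m+1\}}\,v^m(K_1-K_2)v.
\]
We know that $D_0=D_1=0$. Let $i\geq2$, and suppose that all terms of degree less than $i$ vanish. Take $f=\lambda g$, with $g\in C_c^\infty(W)$ and $\lambda\to0$. Then $v_j=\lambda\phi+O(\lambda^2)$ in $X$, where $\phi=-G_V(-\Delta)^sg$. By \eqref{eq:fix},
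\[
e_f=-G_V\big(N_1(f,v_1)-N_1(f,v_2)\big)-G_VD(v_2).
\]
The first term on the right has norm at most $C|\lambda|\|e_f\|_X$. Therefore $e_f=-\lambda^iG_VD_i(\phi)+O(\lambda^{i+1})$. By \eqref{eq:orth} and Proposition~\ref{prop:runge},
\begin{equation}\label{eq:Di}
\int_\Omega w_0\,D_i(\phi)\,dx=0\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}

Suppose that $i=m+1$, and put $\tilde k=k_1-k_2$. Insert $\phi=\phi_1+\tau\phi_2$, where $\phi_1,\phi_2$ have disjoint supports, and take the coefficient of $\tau$. If $m\geq2$, we get
\[
\iint w_0(x)\tilde k(x,y)\phi_1(x)^m\phi_2(y)\,dx\,dy=0.
\]
Concentrating $\phi_1$ and $\phi_2$ at distinct points gives $\tilde k=0$.

If $m=1$, the same computation gives $w_0(x)\tilde k(x,y)+w_0(y)\tilde k(y,x)=0$ for $x\neq y$. This also holds with $w_0$ replaced by $w_0':=G_V\rho_{x_0'}$, where $x_0'$ is the other point of $\Sigma$. If $\tilde k\not\equiv0$, then by continuity $\tilde k\neq0$ on a product $U\times U'$ of disjoint balls. On this product the determinant $w_0(x)w_0'(y)-w_0(y)w_0'(x)$ vanishes. Choosing $y$ with $w_0'(y)>0$, we find a constant $c$ with $w_0=cw_0'$ in $U$. Let $\boldsymbol\delta_x$ be the Dirac mass at $x$, and put
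\[
T:=w_0+\boldsymbol\delta_{x_0}-c\,(w_0'+\boldsymbol\delta_{x_0'}).
\]
Since $(-\Delta)^s\boldsymbol\delta_{x_0}=-\rho_{x_0}$ in $\Omega$, we have $(-\Delta)^sT+VT=0$ in $\Omega$. So $T=(-\Delta)^sT=0$ in $U$, and $T=0$ by the UCP. This is impossible because $x_0\neq x_0'$. Hence $\tilde k=0$ in this case too.

For every $i$, \eqref{eq:Di} has now become $\int w_0\,\p_z^iA(x,0)\phi^i\,dx=0$. Concentrating $\phi$ at Lebesgue points gives $\p_z^iA(x,0)=0$, so $D_i=0$. By induction,
\begin{equation}\label{eq:jet}
k_1=k_2=:k,\qquad\p_z^iA(\cdot,0)=0\quad\text{for all }i\geq0.
\end{equation}
The first identity is the assertion about $d$. For analytic $a_j$ the proof is already complete.

\smallskip
\noindent\textbf{Step 3. The solutions agree on the support of $b$.}
Let $f\neq0$, $\mu=w_1-w_2$ and $\nu=bw_1e_f$. By \eqref{eq:bw} we have $b\mu=0$. Thus $\mu\nu=0$, and \eqref{eq:key} reduces to \eqref{eq:ent}. Lemma~\ref{lem:sep} and Proposition~\ref{prop:pos} give $be_f=0$ a.e.

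Let $O$ be the largest open subset of $\Omega$ on which $b=0$ a.e. Since $e_f$ is continuous, it belongs to
\[
H:=\{\varphi\in\Hs:\ \varphi=0\text{ a.e. outside }O\}.
\]
Test the two equations with $\varphi\in H$ and subtract. The terms with $b$ drop out, leaving
\begin{equation}\label{eq:e}
\E(e_f,\varphi)+\int_\Omega Ve_f\varphi=\int_\Omega\big(Q_2(v_1-e_f)-Q_1(v_1)\big)\varphi,\qquad\varphi\in H.
\end{equation}
We have $Q_1-Q_2=A(x,\cdot)$ and $|Q_2(v_1)-Q_2(v_2)|\leq C\eps(|e_f|+|Ke_f|)$. Taking $\varphi=e_f$ and using Lemma~\ref{lem:est}, we obtain
\begin{equation}\label{eq:energy}
\|e_f\|_{H^s}\leq C\|A(\cdot,v_{1,f})\|_{L^2(O)}.
\end{equation}

\smallskip
\noindent\textbf{Step 4. An auxiliary problem in $O$.}
We first choose exponents. If $t<n/2$, let $\sigma=0$ and $q=\infty$. Otherwise $n=1$, $t\geq1/2$ and $s>1/3$, and we take $t-\frac12<\sigma<\min\{s,\frac12\}$ and $q=2$. In both cases, fix $\theta$ with $\sigma<\theta<\min\{s,\frac12\}$, and define $\ell\in(1,2)$ by $n/\ell=n/2+\theta$. By the Sobolev embedding, $H\subset L^{\ell'}$.

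Put $\mathcal H:=H\cap L^\infty$. Then $K:\mathcal H\to L^q$ is bounded, by \eqref{eq:k} if $q=\infty$ and by Lemma~\ref{lem:est} if $q=2$. Let $R_0$ be the solution operator on $H$ of the form on the left of \eqref{eq:e}. For $F\geq0$, testing with $(R_0F)^-$ and $(R_0F-GF)^+$ gives $0\leq R_0F\leq GF$. Moreover, $G:L^q\to L^\infty$ is bounded; for $q=2$, note that \eqref{eq:CKS} gives $G(x,y)\leq C|x-y|^{-1/3}$. So $R_0:L^q\to\mathcal H$ is bounded.

By the implicit function theorem, the equation
\begin{equation}\label{eq:Z}
Z=R_0\big(Q_2(v-Z)-Q_1(v)\big)
\end{equation}
has a unique small solution $Z(v)\in\mathcal H$ for each small $v\in X$, and $Z$ is smooth. By \eqref{eq:e}, $Z(v_{1,f})=e_f$. Hence the smooth function $\mathcal M(v):=\int_\Omega\rho Z(v)$ vanishes at every $v_{1,f}$. In fact, for all $i\geq0$,
\begin{equation}\label{eq:flat}
\mathcal M^{(i)}(v_{1,f})[\phi_1,\dots,\phi_i]=0,\qquad f\in\D_\eps(W),\quad\phi_1,\dots,\phi_i\in X_0.
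\end{equation}
To pass from $i$ to $i+1$, differentiate in $f$ and apply Proposition~\ref{prop:runge}.

Now fix $f$. On $H$, consider the form
\[
\mathcal B(\zeta,\varphi):=\E(\zeta,\varphi)+\int_\Omega\big(V\zeta+Q_2'(v_2)\zeta\big)\varphi=\E(\zeta,\varphi)+\int_\Omega\big(V_f\zeta+v_2^mK\zeta\big)\varphi,
\]
where $V_f=\p_za_2(x,v_2)+mv_2^{m-1}Kv_2$ satisfies $|V_f-V|\leq C\eps$. This form is coercive, so its solution operator $R$ is bounded from $L^\ell$ to $H$. Since $R=(I+R_0Q_2'(v_2))^{-1}R_0$, it is also bounded from $L^q$ to $\mathcal H$. Define $\omega\in H$ by $\mathcal B(\zeta,\omega)=\int\rho\zeta$ for all $\zeta\in H$, so that $\int\rho RF=\int\omega F$. We claim that
\begin{equation}\label{eq:omega}
\omega>0\ \text{ a.e. in }O,\qquad\omega\in L^\infty(\Omega).
\end{equation}

Extend $k$ by zero. By \eqref{eq:k} and $t<2s$, the kernel
\[
\mathcal K(x,y):=c_{n,s}|x-y|^{-n-2s}+v_2(x)^mk(x,y)
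\]
is nonnegative for small $\eps$. Thus $\mathcal B(\zeta^+,\zeta^-)=-\iint\mathcal K(x,y)\zeta^-(x)\zeta^+(y)\leq0$. If $\zeta=RF$ with $F\geq0$, then $0\leq\mathcal B(\zeta,\zeta^-)\leq-\mathcal B(\zeta^-,\zeta^-)$, so $\zeta\geq0$. If $F$ is the indicator function of a subset of $O$ of positive measure, then $RF\neq0$, because $C_c^\infty(O)\subset H$. So $\int\omega F>0$, which proves the first claim.

For the second we use Stampacchia's truncation. Let $\lambda\geq1$, $\zeta=(\omega-\lambda)^+$, $\xi=(\lambda-\omega)^+$ and $E_\lambda=\{\omega>\lambda\}$. Since $\omega=\zeta+\lambda-\xi$,
\[
\int_\Omega\rho\zeta=\mathcal B(\zeta,\zeta)+\lambda\int_\Omega(V_f\zeta+v_2^mK\zeta)+\iint\mathcal K(x,y)\xi(x)\zeta(y)\,dx\,dy.
\]
The last term is nonnegative, so Lemma~\ref{lem:est} gives $\|\zeta\|_{H^s}\leq C\lambda|E_\lambda|^{1/2}$. The function $y(\lambda):=\int(\omega-\lambda)^+$ has derivative $-|E_\lambda|$ a.e., and
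\[
y(\lambda)\leq\|\zeta\|_{L^{\ell'}}|E_\lambda|^{1/\ell}\leq C\lambda\,(-y'(\lambda))^{1+\theta/n}.
\]
With $\alpha=n/(n+\theta)<1$, this gives $(y^{1-\alpha})'\leq-c\lambda^{-\alpha}$ as long as $y>0$. So $y$ vanishes at a finite $\lambda$, and \eqref{eq:omega} is proved.

\smallskip
\noindent\textbf{Step 5. Concentrating perturbations.}
We show that, for each $f\in\D_\eps(W)$,
\begin{equation}\label{eq:top}
\p_z^{m+2}a_1(x,v_{1,f}(x))=\p_z^{m+2}a_2(x,v_{2,f}(x))\qquad\text{a.e. in }O.
\end{equation}
Fix $\bar x\in O$ and a nonzero $0\leq\chi\in C_c^\infty(B_1)$. For small $r>0$, let $\phi=\chi((\cdot-\bar x)/r)$. The constants below do not depend on $r$. For $1\leq\kappa\leq\infty$ we have $\|\phi(\cdot+\xi)-\phi\|_{L^\kappa}\leq Cr^{n/\kappa}(|\xi|/r)^\sigma$. Since $\sigma>t-n/2$, Minkowski's inequality and \eqref{eq:k} give $\|K\phi\|_{L^\kappa}\leq Cr^{n/\kappa-\sigma}$. Thus
\begin{equation}\label{eq:spike}
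\|K\phi\|_{L^q}\leq C,\qquad\|\phi\|_{L^\ell}+\|K\phi\|_{L^\ell}\leq C\eta,\qquad\eta:=r^{n/2+\theta-\sigma}=o(r^{n/2}).
\end{equation}

For $i\geq1$, let $Z_i\in\mathcal H$ be the Taylor coefficient of $\lambda^i$ in $Z(v_1+\lambda\phi)$ at $\lambda=0$. By \eqref{eq:Z}, $Z_i=RF_i$, where $F_i$ is the coefficient of $\lambda^i$ in
\[
Q_2\Big(v_2+\lambda\phi-\sum_{1\leq j<i}\lambda^jZ_j\Big)-Q_1(v_1+\lambda\phi).
\]
Hence $F_i$ is a finite sum of nonconstant monomials in $\phi$, $K\phi$, $Z_j$ and $KZ_j$, with $j<i$. Each monomial has at most one factor of the form $K\phi$ or $KZ_j$. The coefficients are built from $v_1,v_2,Kv_1,Kv_2$ and derivatives of $a_1,a_2$, so they are bounded functions independent of $r$. We claim that
\begin{equation}\label{eq:Zi}
\|Z_i\|_{L^\infty}\leq C,\qquad\|Z_i\|_{H^s}\leq C\eta,\qquad1\leq i\leq m+1.
\end{equation}
Indeed, if these bounds hold for all $j<i$, then
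\[
|F_i|\leq C\Big(|\phi|+|K\phi|+\sum_{j<i}(|Z_j|+|KZ_j|)\Big).
\]
So $\|F_i\|_{L^q}\leq C$ and $\|F_i\|_{L^\ell}\leq C\eta$, and the mapping properties of $R$ give the bounds for $Z_i$.

Now take $i=m+2$. The term $v^mKv$ has degree $m+1$, so it contributes no monomial free of the $Z_j$. Therefore
\[
F_{m+2}=\frac{\p_z^{m+2}a_2(x,v_2)-\p_z^{m+2}a_1(x,v_1)}{(m+2)!}\,\phi^{m+2}+F',
\]
where each monomial of $F'$ has at least two factors, one of which is a $Z_j$ or a $KZ_j$. It follows that
\[
|F'|\leq C\sum_{j,j'\leq m+1}\Big(|K\phi||Z_j|+(|\phi|+|Z_{j'}|)(|Z_j|+|KZ_j|)\Big).
\]
Estimate the first product in $L^\ell\times L^{\ell'}$ and the second in $L^2\times L^2$. By \eqref{eq:spike} and \eqref{eq:Zi},
\[
\|F'\|_{L^1}\leq C(\eta^2+r^{n/2}\eta)=o(r^n).
\]
By \eqref{eq:flat}, $\int\omega F_{m+2}=\int\rho Z_{m+2}=0$. Since $\omega$ is bounded, we conclude that
\[
\lim_{r\to0}r^{-n}\int_\Omega\omega\,\big(\p_z^{m+2}a_2(x,v_2)-\p_z^{m+2}a_1(x,v_1)\big)\phi^{m+2}\,dx=0.
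\]
The Lebesgue differentiation theorem and \eqref{eq:omega} now give \eqref{eq:top}.

\smallskip
\noindent\textbf{Step 6. The function $a$.}
Fix $f\in\D_\eps(W)$. For $0\leq\lambda\leq1$, put $y_i(\lambda):=\|\p_z^iA(\cdot,v_{1,\lambda f})\|_{L^2(O)}$. The derivative $\p_\lambda v_{1,\lambda f}$ is uniformly bounded, so \eqref{eq:jet} gives
\[
y_i(\lambda)\leq C\int_0^\lambda y_{i+1}(\tau)\,d\tau,\qquad0\leq i\leq m+1.
\]
By \eqref{eq:top}, $\p_z^{m+2}A(x,v_1)=\p_z^{m+2}a_2(x,v_2)-\p_z^{m+2}a_2(x,v_1)$ in $O$. Together with \eqref{eq:energy}, this yields
\[
y_{m+2}(\lambda)\leq C\|e_{\lambda f}\|_{L^2}\leq Cy_0(\lambda).
\]
Gronwall's inequality for $y_0+\dots+y_{m+1}$ gives $y_0=0$. So $e_f=0$ by \eqref{eq:energy}. Subtracting the two equations, we get $A(x,u_{1,f}(x))=0$ a.e. in all of $\Omega$.

Finally, since $G1\in X_0$, Proposition~\ref{prop:runge} and \eqref{eq:X} provide $g\in C_c^\infty(W)$ with $\dot v_{1,0}[g]\geq\delta^s$ in $\Omega$. For small $\lambda_0>0$ we then have $\pm v_{1,\pm\lambda_0g}\geq\lambda_0\delta^s/2$. For $x$ outside a null set, $A(x,v_{1,\lambda g}(x))=0$ for all rational $\lambda\in[-\lambda_0,\lambda_0]$, and hence for all $\lambda$ in this interval. By the intermediate value theorem, $A(x,z)=0$ for $|z|\leq\lambda_0\delta(x)^s/2$. The statement for analytic $a_j$ follows.
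\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of part {\rm(a)}]
We show that a solution would violate a Hardy inequality, in the spirit of \cite{BC}. Suppose that $u=v+f$ is a solution. Then $v\in\Hs$ and $(-\Delta)^sv=h(u)+F_0$ in $\Omega$, where $F_0=-(-\Delta)^sf\geq c>0$. By approximation with nonnegative test functions and Fatou's lemma,
\begin{equation}\label{eq:super}
\E(v,\varphi)\geq\int_\Omega(h(u)+F_0)\varphi\,dx\qquad\text{for }0\leq\varphi\in\Hs.
\end{equation}
Comparing $v$ with $G(\min\{h(u),j\}+F_0)$ and letting $j\to\infty$ gives $v\geq G(h(u)+F_0)$. In particular, $v\geq c\,\delta^s$.

Since $u=0$ on $\Omega_e\setminus\supp f$ and $2t\geq3s$,
\begin{equation}\label{eq:hlow}
h(u)\geq c\,v^2\delta^{-2t}\geq c\,v^2\delta^{-3s}\geq c\,\delta^{-s}.
\end{equation}
The lower bound in \eqref{eq:green} now gives, for a.e. $x$ near $\p\Omega$,
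\begin{equation}\label{eq:log}
\frac{v(x)}{\delta(x)^s}\geq c\int_\Omega\frac{dy}{(|x-y|+\delta(x))^n}\geq c\log\frac1{\delta(x)}.
\end{equation}

For $\phi\in C_c^\infty(\Omega)$ and $\eta>0$, take $\varphi=\phi^2/(v+\eta)$ in \eqref{eq:super}. Picone's inequality
\[
(A-B)\Big(\frac{\xi^2}A-\frac{\zeta^2}B\Big)\leq(\xi-\zeta)^2,\qquad A,B>0,
\]
shows that $\E(v,\varphi)\leq\E(\phi,\phi)$. Letting $\eta\to0$ and using \eqref{eq:hlow}, we obtain
\[
c\int_\Omega\frac v{\delta^s}\,\frac{\phi^2}{\delta^{2s}}\,dx\leq\E(\phi,\phi).
\]
Let $\phi$ be a fixed bump function rescaled to the ball $B_{r/2}(x)$, where $\delta(x)=r$. The right side equals $Cr^{n-2s}$. By \eqref{eq:log}, the left side is at least $c\,r^{n-2s}\log(1/r)$. This is a contradiction for small $r$.
\end{proof}

\begin{proof}[Proof of parts {\rm(b)} and {\rm(c)}]
Every $k\in C_c(\Omega\times\Omega)$ supported off the diagonal arises in \eqref{eq:k} from an admissible coefficient, namely
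\[
d(x,y)=(2/c_{n,t})^{1/2}\,k(x,y)\,|x-y|^{n/2+t-1}(y-x).
\]
So it suffices to construct $k$. Below, $\chi_1,\chi_2\in C_c^\infty(\Omega)$ are nonzero functions with disjoint supports and integral zero. We write $v_f^0=-G(-\Delta)^sf$, so that $v_f^0+f$ solves the unperturbed problem.

For (b), let $w=G\rho_{x_0}$, which is continuous and positive in $\Omega$. Set
\[
k(x,y):=\frac{\chi_1(x)\chi_2(y)-\chi_2(x)\chi_1(y)}{w(x)}.
\]
Then $\int k(x,y)\,dy=0$, and $w(x)k(x,y)$ is antisymmetric. Hence $\int_\Omega w\,vKv=0$ for every $v\in X$. Since $v_f=v_f^0-G(v_fKv_f)$, we get
\[
\int_\Omega\rho_{x_0}(v_f-v_f^0)\,dx=-\int_\Omega w\,v_fKv_f\,dx=0.
\]
The claim follows from \eqref{eq:DN}.

For (c), choose $\chi_2$ orthogonal in $L^2(\Omega)$ also to the finite dimensional space $\{v_f^0:f\in\mathcal F\}$, and set $k(x,y):=\chi_1(x)\chi_2(y)$. Then $Kv_f^0=0$ for $f\in\mathcal F$. By the uniqueness in Theorem~\ref{thm:wp}, $v_f=v_f^0$ for all small $f\in\mathcal F$.
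\end{proof}

\end{document}
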